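\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Coarse geometry of superstable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\df}{def}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\begin{document}

\begin{abstract}
Kalton showed that every stable Banach space embeds coarsely and uniformly into a reflexive space. We prove that the super version of this theorem is false: there is a separable reflexive superstable Banach space that embeds neither coarsely nor uniformly into any super-reflexive space, or even into any space of non-trivial type. This space coarsely contains every metric space of bounded geometry. The construction is equivariant, and gives every countable group a proper affine isometric action on a reflexive superstable space.
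\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
Stability and reflexivity can both be expressed by an interchange of two limits, and in the non-linear theory of Banach spaces they play closely related roles. Each has a local counterpart, obtained by imposing the property on all ultrapowers. Our purpose is to show that the relation between the two notions does not survive this passage, because the large scale geometry of superstable spaces is much richer than the classical examples suggest.

We first settle the terminology. All Banach spaces are real. A map $\sigma\colon (M,d)\to (N,\partial)$ between metric spaces has {\em compression} and {\em expansion moduli}
$$
\kappa_\sigma(t)=\inf_{d(u,v)\geqslant t}\partial(\sigma(u),\sigma(v)),
\qquad
\theta_\sigma(t)=\sup_{d(u,v)\leqslant t}\partial(\sigma(u),\sigma(v)).
$$
It is a {\em coarse embedding} if $\theta_\sigma$ is finite and $\kappa_\sigma(t)\to\infty$ as $t\to \infty$. It is a {\em uniform embedding} if it is uniformly continuous and $\kappa_\sigma(t)>0$ for every $t>0$. As in \cite{rosendal}, we call $\sigma$ {\em uncollapsed} if $\kappa_\sigma(t)>0$ for some $t$. A metric space has {\em bounded geometry} if, for every $R$, there is a finite bound on the cardinality of its balls of radius $R$.

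Following J.-L. Krivine and B. Maurey \cite{KM}, a Banach space is {\em stable} if
$$
\lim_i\lim_l\norm{x_i+y_l}=\lim_l\lim_i\norm{x_i+y_l}
$$
for all bounded sequences for which both sides exist. It is {\em superstable} if every Banach space finitely representable in it is stable or, equivalently, if all its ultrapowers are stable. The spaces $L^p$, $1\leqslant p<\infty$, are the basic examples.

N. Kalton \cite{kalton} proved that every stable Banach space, and indeed every stable metric space, embeds coarsely and uniformly into a reflexive space. For the local properties, the known results concern embeddings {\em into} superstable spaces. Y. Raynaud \cite{raynaud} showed that an infinite-dimensional Banach space uniformly embeddable into a superstable space contains some $\ell^p$. In view of \cite{FJ}, there are thus super-reflexive spaces with no such embedding. B. Braga and A. Swift \cite{BS} obtained an $\ell^p$ spreading model from a coarse embedding. This leaves the direction of Kalton's theorem itself.

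\begin{quest}\label{question}
Does every superstable Banach space embed coarsely, or uniformly, into a super-reflexive space?
\end{quest}

We do not know whether Question \ref{question} has been recorded in print, but the classical theory points to a positive answer. A superstable space of non-trivial type is already super-reflexive (see \cite{kalton}). The principal example without type, $L^1$, embeds coarsely and uniformly into Hilbert space \cite{BDK}. Also, superstable spaces have finite cotype, so the unit sphere of a separable superstable Banach lattice embeds uniformly into Hilbert space \cite{OS,chaatit}. Nevertheless, the answer is negative in both categories, even for a larger class of targets.

\begin{thm}\label{intro:main}
There is a separable reflexive superstable Banach space $X$ such that, for every Banach space $Y$ of non-trivial type,
\begin{enumerate}
\item $X$ does not embed coarsely into $Y$,
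\item the unit sphere $S_X$ does not embed uniformly into $Y$,
\item there is no uncollapsed uniformly continuous map from $X$ to $Y$.
\end{enumerate}
In particular, $X$ embeds neither coarsely nor uniformly into a super-reflexive space.
\end{thm}

The obstruction is supplied by the expanders of V. Lafforgue \cite{lafforgue}, and the work lies in placing them inside a superstable space. No special property of these graphs is needed for this.

\begin{thm}\label{intro:universal}
The space $X$ of Theorem \ref{intro:main} can be chosen so that every metric space of bounded geometry embeds coarsely into $X$.
\end{thm}

N. Brown and E. Guentner \cite{BG} showed that every metric space of bounded geometry embeds coarsely into a reflexive space. Very recently, a coarsely and uniformly universal Banach space of finite cotype was constructed in \cite{cotype}, and a super-reflexive space whose sphere does not embed uniformly into Hilbert space in \cite{sphere}. Neither of these two spaces can serve in Theorem \ref{intro:universal}. A universal space is not stable, because $c_0$ embeds neither coarsely nor uniformly into a stable space \cite{kalton}, while a super-reflexive space does not coarsely contain Lafforgue's expanders. For spaces of bounded geometry, Theorem \ref{intro:universal} thus improves finite cotype of the target to superstability, an improvement which is impossible for general separable metric spaces.

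Both theorems are derived from a more general result. We say that a metric space $(M,d)$ {\em has a stable theory} if the first-order structure on $M$ given by the binary relations $d(u,v)\leqslant 2^k$, $k\geqslant 1$, is stable in the sense of model theory. Section \ref{sec:theory} recalls what this means. The condition holds for all spaces of bounded geometry and for many graphs of infinite degree.

\begin{thm}\label{intro:stable}
Let $M$ be a metric space with a stable theory. Then there are a superstable Banach space $X(M)$, an affine isometric action of the abstract group ${\rm Isom}(M)$ on $X(M)$, and an equivariant coarse embedding of $M$ into $X(M)$. If $M$ has bounded geometry, then $X(M)$ can be taken separable and reflexive.
\end{thm}

Every countable group carries a left-invariant metric with finite balls, and such a metric has bounded geometry. Hence we have the following.

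\begin{cor}\label{intro:groups}
Every countable group admits a metrically proper affine isometric action on a separable reflexive superstable Banach space.
\end{cor}

Without superstability, this is due to Brown and Guentner \cite{BG}; see also C. Rosendal's equivariant form of Kalton's theorem \cite{rosendal}. By contrast, a cocompact lattice in ${\rm SL}_3(\Q_p)$ has a fixed point whenever it acts by affine isometries on a space of non-trivial type \cite{lafforgue}.

The idea of the construction is as follows. On any metric space, the average of the kernels $\mathbf 1_{d\leqslant 2^k}$ over $m$ consecutive scales is positive definite up to an error $O(1/m)$, provided that the error is measured in the $\ell^1$ norm. The corresponding quadratic form is therefore close to the square of a seminorm $p_m$. We add to $p_m^2$ a multiple of the squared $\ell^1$ norm that is small, yet much larger than the error, and take the $\ell^2$-sum of the resulting spaces. Any finitely many of the seminorms are controlled by the stable theory of $M$. The remaining ones are controlled all at once, since together they are nearly Hilbertian.


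\section{Order pairs and superstable spaces}\label{sec:order}
As our norms will be obtained by approximation, we need a numerical measure of the failure of superstability. We use a quantitative form of the order property.

\begin{defi}
Let $\Phi\colon A\times B\to \R$ be a bounded kernel. A pair $(a,b)\in \R^2$ is an {\em order pair} for $\Phi$ if, for all $n$ and $\eps>0$, there are $x_1,\ldots,x_n\in A$ and $y_1,\ldots,y_n\in B$ with
$$
|\Phi(x_i,y_l)-a|\leqslant \eps\;\text{ for } i<l
\qquad\text{and}\qquad
|\Phi(x_i,y_l)-b|\leqslant \eps\;\text{ for } i>l.
$$
The {\em defect} $\df(\Phi)$ is the supremum of $|a-b|$ over all order pairs for $\Phi$.
\end{defi}

\begin{lemma}\label{defect}
The defect has the following properties.
\begin{enumerate}
\item It is a seminorm on the bounded kernels on $A\times B$, it satisfies $\df(\Phi)\leqslant 2\sup|\Phi|$, and it vanishes on kernels depending on only one variable.
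\item If $\Phi(x,y)=\Psi(f(x),g(y))$ for some maps $f$ and $g$, then $\df(\Phi)\leqslant\df(\Psi)$.
\item If $\Phi_1,\ldots,\Phi_k$ take finitely many values and have defect $0$, then every function of $\Phi_1,\ldots,\Phi_k$ has defect $0$.
\end{enumerate}
In particular, a uniform limit of kernels of defect $0$ has defect $0$.
\end{lemma}

\begin{proof}
Only subadditivity and (3) need an argument. Let $(a,b)$ be an order pair for $\Phi$ and let $\Phi_1,\ldots,\Phi_k$ be bounded kernels on $A\times B$. Given $n$, take very long sequences witnessing $(a,b)$ with $\eps=1/n$. Colour each pair $i<l$ by the vector
$$
\big(\Phi_s(x_i,y_l),\Phi_s(x_l,y_i)\big)_{s\leqslant k},
$$
with entries rounded to multiples of $1/n$. Ramsey's theorem gives a monochromatic set of $n$ indices. Along a subsequence of the integers $n$, the colours of these sets converge to a vector $(a_s,b_s)_{s\leqslant k}$. Then each $(a_s,b_s)$ is an order pair for $\Phi_s$, and all these pairs are witnessed together with $(a,b)$ by the same sequences.

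If $\Phi=\Phi_1+\Phi_2$, it follows that $a-b=(a_1-b_1)+(a_2-b_2)$. In the situation of (3), we have $a_s=b_s$ for all $s$. When $\eps$ is small, $\Phi_s(x_i,y_l)$ is then exactly equal to $a_s$ for all $i\neq l$. So, if $\Phi$ is a function of the $\Phi_s$, then $a=b$.
\end{proof}

\begin{lemma}\label{criterion}
A Banach space $X$ is superstable if and only if the kernel $\norm{x+y}^2$ on $B_X\times B_X$ has defect $0$.
\end{lemma}

\begin{proof}
An order pair $(a,b)$ produces sequences in the unit ball of an ultrapower of $X$ for which $\norm{x_i+y_l}^2$ equals $a$ when $i<l$ and $b$ when $i>l$. If $X$ is superstable, this forces $a=b$.

Conversely, suppose that $Y$ is finitely representable in $X$ and is not stable. After scaling, there are $x_i,y_l\in \frac12B_Y$ with
$$
a=\lim_i\lim_l\norm{x_i+y_l}^2\neq \lim_l\lim_i\norm{x_i+y_l}^2=b.
$$
Given $\eps>0$, we may pass to a subsequence of the indices so that $\norm{x_i+y_l}^2$ is within $\eps/2$ of $a$ for $i<l$ and of $b$ for $i>l$. Any finitely many of these vectors can be carried into $B_X$ by an almost isometric linear embedding of their span. Thus $(a,b)$ is an order pair for the kernel on $B_X\times B_X$.
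\end{proof}

We shall use one known family of superstable spaces. The space $L^1$ is superstable, since its ultrapowers are $L^1$-spaces and these are stable \cite{KM}. Moreover, $\ell^2(E)$ is superstable whenever $E$ is (Th\'eor\`eme 0.1 of \cite{raynaud}), and $\ell^r$ embeds isometrically into $L^1$ for $1\leqslant r\leqslant 2$ \cite{BDK}. Superstability depends only on separable subspaces, so we obtain the following.

\begin{lemma}\label{classical}
For every set $M$ and all exponents $r_j\in [1,2]$, the space $\big(\bigoplus_j\ell^{r_j}(M)\big)_{\ell^2}$ is superstable.
\end{lemma}

The next lemma is a robust version of the stability of Hilbert space. For a symmetric bilinear form $Q$, we abbreviate $Q(z,z)$ to $Q(z)$.

\begin{lemma}\label{forms}
Let $0<\eps\leqslant 1$ and let $Q$ be a symmetric bilinear form on a Banach space $X$ such that
$$
-\eps\norm z^2\leqslant Q(z)\leqslant 2\norm z^2
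$$
for all $z\in X$. Then the kernel $Q(x,y)$ on $B_X\times B_X$ has defect at most $6\sqrt\eps$.
\end{lemma}

\begin{proof}
By polarisation, $|Q|\leqslant 3$ on $B_X\times B_X$. Let $(a,b)$ be an order pair, and fix $k\geqslant 1$ and $\zeta>0$. By Ramsey's theorem, there are $x_1,\ldots,x_{2k},y\in B_X$ and $c\in[-3,3]$ such that
\begin{itemize}
\item $Q(x_i,y)$ is within $\zeta$ of $a$ for $i\leqslant k$ and within $\zeta$ of $b$ for $i>k$,
\item $Q(x_i,x_l)$ is within $\zeta$ of $c$ whenever $i\neq l$.
\end{itemize}
Indeed, take a homogeneous set of $2k+1$ indices, and use the middle one for $y$ and the others for the $x_i$.

Put $z=\sum_ic_ix_i$, where $c_i=1/k$ for $i\leqslant k$ and $c_i=-1/k$ for $i>k$. Then $Q(z,y)$ is within $2\zeta$ of $a-b$. Since $\sum_ic_i=0$, we also have
$$
Q(z)=\sum_{i,l}c_ic_l\big(Q(x_i,x_l)-c\big)\leqslant 4\zeta+\frac{12}k.
$$
For $|t|\leqslant 1$ we have $\norm{z+ty}\leqslant 3$, and therefore
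$$
-9\eps\leqslant Q(z+ty)\leqslant Q(z)+2tQ(z,y)+2t^2.
$$
Letting $k\to\infty$ and $\zeta\to0$ gives $-9\eps\leqslant 2t(a-b)+2t^2$. With $t=\pm\sqrt\eps$, this yields $|a-b|\leqslant \frac{11}2\sqrt\eps$.
\end{proof}


\section{Almost positive definite kernels}\label{sec:kernels}
In this section, $(M,d)$ is an arbitrary metric space and $m\geqslant 1$ an integer. We write $B(u,R)$ for the closed ball and $\delta_u$ for the unit mass at $u$, and regard elements of $\ell^1(M)$ as signed measures. Define
$$
q_m(u,v)=\frac1m\sum_{k=1}^m\mathbf 1_{d(u,v)\leqslant 2^k}
$$
and, for $\mu,\nu\in \ell^1(M)$,
$$
Q_m(\mu,\nu)=\sum_{u,v\in M}q_m(u,v)\mu(u)\nu(v).
$$

The kernel $q_m$ need not be positive definite. However, for each individual measure $\mu$, it is close in mean to a positive definite kernel built from $|\mu|$. The random partition used to see this is that of min-wise hashing \cite{broder} and of G. Calinescu, H. Karloff and Y. Rabani \cite{CKR}. The telescoping over scales is familiar from J. Fakcharoenphol, S. Rao and K. Talwar \cite{FRT}.

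\begin{lemma}\label{almost positive}
For every $\mu\in \ell^1(M)$, we have $Q_m(\mu)\geqslant -\frac4m\norm\mu_1^2$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ has finite support $S$ and that $\rho=|\mu|$ is a probability measure. For $u,v\in S$ and $k\geqslant 0$, set $B_k(u)=B(u,2^k)$ and $w_k(u)=\rho(B_k(u))>0$, and let
$$
J_k(u,v)=\frac{\rho\big(B_k(u)\cap B_k(v)\big)}{\rho\big(B_k(u)\cup B_k(v)\big)}.
$$
Let $z_1,z_2,\ldots$ be independent points with law $\rho$, and let $T(u)$ be the first index $t$ with $z_t\in B_k(u)$. Then $T(u)=T(v)$ exactly when the first point to fall in $B_k(u)\cup B_k(v)$ lies in the intersection. This has probability $J_k(u,v)$. So $J_k$ is an average of indicator functions of equivalence relations on $S$ and hence is positive semidefinite.

Fix $u\in S$ and $k\geqslant 1$, and put $e_k(u,v)=|\mathbf 1_{d(u,v)\leqslant 2^k}-J_k(u,v)|\leqslant 1$. If $v\notin B_{k+1}(u)$, then $B_k(u)$ and $B_k(v)$ are disjoint and $e_k(u,v)=0$. If $v\in B_{k-1}(u)$, then
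$$
B_{k-1}(u)\subseteq B_k(u)\cap B_k(v)\subseteq B_k(u)\cup B_k(v)\subseteq B_{k+1}(u),
$$
so $e_k(u,v)\leqslant 1-w_{k-1}(u)/w_{k+1}(u)$. Consequently,
\[\begin{split}
\sum_{v\in S}e_k(u,v)\rho(v)
&\leqslant \big(w_{k+1}(u)-w_{k-1}(u)\big)+w_{k-1}(u)\Big(1-\frac{w_{k-1}(u)}{w_{k+1}(u)}\Big)\\
&\leqslant 2\big(w_{k+1}(u)-w_{k-1}(u)\big).
\end{split}\]
The sum of the right-hand side over $k=1,\ldots,m$ telescopes and is at most $4$. Therefore,
$$
Q_m(\mu)\geqslant \frac1m\sum_{k=1}^m\sum_{u,v\in S}\Big(J_k(u,v)\mu(u)\mu(v)-e_k(u,v)\rho(u)\rho(v)\Big)\geqslant -\frac4m,
$$
as required.
\end{proof}

We now replace $Q_m$ by the square of a seminorm. It will be essential that this seminorm is defined by testing against measures whose supports have bounded size. Let
$$
W_m=\Big\{\frac1m\sum_{i=1}^ms_i\delta_{v_i}\;\Big|\; s_i\in\{-1,1\},\; v_i\in M\Big\}.
$$
Every $\nu\in W_m$ has $\norm\nu_1\leqslant 1$, so $Q_m(\nu)+\frac8m\geqslant \frac4m$ by Lemma \ref{almost positive}. The formula
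\begin{equation}\label{eq:p}
p_m(\mu)=\sup_{\nu\in W_m}\frac{|Q_m(\mu,\nu)|}{\sqrt{Q_m(\nu)+8/m}}
\end{equation}
therefore defines a seminorm on $\ell^1(M)$, which is invariant under the isometries of $M$. Since $Q_m(\mu,\delta_v)$ is the average of the numbers $\mu(B(v,2^k))$, $1\leqslant k\leqslant m$, we have
\begin{equation}\label{eq:balls}
p_m(\mu)\leqslant \frac{\sqrt m}2\sup_{v\in M,\;1\leqslant k\leqslant m}\big|\mu\big(B(v,2^k)\big)\big|\leqslant \frac{\sqrt m}2\norm\mu_1.
\end{equation}

\begin{lemma}\label{seminorm}
For every $\mu\in\ell^1(M)$, we have $\big|p_m(\mu)^2-Q_m(\mu)\big|\leqslant \frac{10}m\norm\mu_1^2$.
\end{lemma}

\begin{proof}
Assume that $\norm\mu_1=1$. Maximising a quadratic polynomial in $t$, we see that
$$
p_m(\mu)^2=\sup_{\nu\in W_m,\;t\in \R}\Big(2tQ_m(\mu,\nu)-t^2Q_m(\nu)-\frac8mt^2\Big).
$$
The expression in parentheses equals $Q_m(\mu)-Q_m(\mu-t\nu)-\frac8mt^2$. By Lemma \ref{almost positive},
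$$
-Q_m(\mu-t\nu)\leqslant \frac4m(1+|t|)^2\leqslant \frac8m+\frac8mt^2,
$$
and so $p_m(\mu)^2\leqslant Q_m(\mu)+\frac8m$.

For the lower bound we use Maurey's empirical method \cite{pisier}. Choose $v_1,\ldots,v_m$ independently with law $|\mu|$, let $s_i$ be the sign of $\mu(v_i)$, and let $\nu\in W_m$ be the corresponding random measure. As $q_m(v,v)=1$, we have
$$
\mathbb E\,Q_m(\mu,\nu)=Q_m(\mu)
\qquad\text{and}\qquad
\mathbb E\,Q_m(\nu)=\Big(1-\frac1m\Big)Q_m(\mu)+\frac1m.
$$
Taking $t=1$ and using $|Q_m(\mu)|\leqslant 1$, we conclude that
$$
p_m(\mu)^2\geqslant Q_m(\mu)+\frac{Q_m(\mu)-1}m-\frac8m\geqslant Q_m(\mu)-\frac{10}m,
$$
which finishes the proof.
\end{proof}


\section{Metric spaces with a stable theory}\label{sec:theory}
We regard a metric space $M$ as a first-order structure with the binary relations
$$
R_k(u,v)\;\Longleftrightarrow\; d(u,v)\leqslant 2^k,\qquad k\geqslant 1.
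$$
A formula $\phi(\bar a,\bar b)$ has the {\em order property} if, for every $n$, there are tuples $\bar a_1,\ldots,\bar a_n$ and $\bar b_1,\ldots,\bar b_n$ from $M$ such that $\phi(\bar a_i,\bar b_l)$ holds exactly when $i<l$. The space $M$ {\em has a stable theory} if no formula has the order property. Equivalently, the $\{0,1\}$-valued kernel defined by each formula has defect $0$.

In a connected graph with its path metric, each $R_k$ is definable from the edge relation. So every connected graph which is stable in the model-theoretic sense is an example, and this includes the superflat graphs of K.-P. Podewski and M. Ziegler \cite{PZ}. The case of most importance to us is covered by the following standard argument.

\begin{lemma}\label{bounded geometry}
Every metric space of bounded geometry has a stable theory.
\end{lemma}

\begin{proof}
A complete theory in a countable language is stable provided that there are at most $2^{\aleph_0}$ complete $1$-types over every model of cardinality at most $2^{\aleph_0}$ (Chapter II of \cite{shelah}). So let $N$ be such a model, and let $N'$ be an elementary extension realising all $1$-types over $N$.

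The union of the $R_k$ is an equivalence relation on $N'$. Its classes are countable, because the theory bounds the size of every set $R_k(u,\cdot)$. For $u\in N$, this finite set has the same size in $N$ and in $N'$, so $N$ is a union of classes.

Suppose that $u,v\in N'\setminus N$ and that some isomorphism $f$ between their classes takes $u$ to $v$. Then $f$ extends to an automorphism of $N'$ fixing $N$ pointwise: use $f^{-1}$ on the class of $v$ if the two classes differ, and the identity on all remaining classes. Hence $u$ and $v$ have the same type over $N$. As there are at most $2^{\aleph_0}$ isomorphism types of countable pointed structures, the required bound follows.
\end{proof}

\begin{prop}\label{single scale}
Suppose that $M$ has a stable theory. Then, for every $m$, the kernel $p_m(x+y)^2$ on $B_{\ell^1(M)}\times B_{\ell^1(M)}$ has defect $0$.
\end{prop}

\begin{proof}
We approximate $x$ and $y$ by measures with supports of bounded size, and then express the kernel by finitely many formulas.

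If the balls of radius $2^k$ shattered arbitrarily large finite sets, $R_k$ would have the order property. So the family
$$
\mathcal B=\{B(v,2^k)\mid v\in M,\;1\leqslant k\leqslant m\}
$$
has finite VC dimension. Fix $\eps>0$. By the theorem of V. Vapnik and A. Chervonenkis \cite{VC}, there is an $n$ such that, for every finitely supported probability measure $\rho$ on $M$, there are $a_1,\ldots,a_n\in M$ with
$$
\sup_{B\in \mathcal B}\Big|\rho(B)-\frac1n\sum_{i=1}^n\delta_{a_i}(B)\Big|\leqslant \eps.
$$
Given $x\in B_{\ell^1(M)}$, first restrict $x$ to a finite set carrying all but $\eps$ of its total variation. Then apply the above to the normalised positive and negative parts, and round their two masses down to multiples of $\eps$. The result is a measure
$$
\tilde x=\sum_{i=1}^{2n}c_i\delta_{a_i}\in B_{\ell^1(M)}
\qquad\text{with}\qquad
\sup_{B\in\mathcal B}|(x-\tilde x)(B)|\leqslant 4\eps,
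$$
whose coefficient vector $c=(c_i)$ lies in a finite set $C$ independent of $x$. By (\ref{eq:balls}), we have $p_m(x-\tilde x)\leqslant 2\sqrt m\,\eps$, and hence
$$
\big|p_m(x+y)^2-p_m(\tilde x+\tilde y)^2\big|\leqslant 8m\eps
$$
for all $x,y\in B_{\ell^1(M)}$. As $\eps$ is arbitrary, Lemma \ref{defect} reduces the proposition to showing that
$$
\Psi\big((c,\bar a),(c',\bar b)\big)=p_m\Big(\sum_{i=1}^{2n}c_i\delta_{a_i}+\sum_{i=1}^{2n}c'_i\delta_{b_i}\Big)^2
$$
has defect $0$ as a kernel on $(C\times M^{2n})\times (C\times M^{2n})$.

For $\bar v\in M^m$, let the {\em pattern} of $(\bar a,\bar b,\bar v)$ be the list of truth values of $R_1,\ldots,R_m$ on all pairs of entries of this tuple. There are finitely many possible patterns. If $\nu=\frac1m\sum_is_i\delta_{v_i}$, then the quotient in (\ref{eq:p}) is determined by $c$, $c'$, the signs $s_i$ and the pattern of $(\bar a,\bar b,\bar v)$. Thus $\Psi$ is a function of $c$, of $c'$ and of the truth values of the finitely many formulas
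$$
\phi_P(\bar a,\bar b):\qquad \text{there is $\bar v$ such that $(\bar a,\bar b,\bar v)$ has pattern $P$}.
$$
These formulas have defect $0$ by assumption. The entries of $c$ and $c'$ take finitely many values, and each depends on only one of the two variables of $\Psi$. So $\df(\Psi)=0$ by Lemma \ref{defect}(3).
\end{proof}

In bounded geometry, $\ell^1$ may be replaced by $\ell^r$ for an exponent $r>1$ depending on $m$. This is the source of reflexivity.

\begin{prop}\label{exponent}
Suppose that $M$ has bounded geometry and let $m\geqslant 1$. Then $Q_m$ and $p_m$ extend continuously to $\ell^2(M)$, and there is $r\in(1,\frac32]$ such that
\begin{enumerate}
\item $\big|p_m(\mu)^2-Q_m(\mu)\big|\leqslant \frac{11}m\norm\mu_r^2$ for all $\mu\in \ell^r(M)$,
\item the kernel $p_m(x+y)^2$ on $B_{\ell^r(M)}\times B_{\ell^r(M)}$ has defect $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ bound the cardinality of the balls of radius $2^m$. The symmetric non-negative matrix $q_m$ has row sums at most $D$, so $|Q_m(\mu,\nu)|\leqslant D\norm\mu_2\norm\nu_2$. Also, $p_m(\mu)\leqslant \frac12\sqrt{mD}\,\norm\mu_2$ by (\ref{eq:balls}). Hence both extend to $\ell^2(M)$, and the functions $Q_m(\cdot)$ and $p_m(\cdot)^2$ are $L$-Lipschitz on $2B_{\ell^2(M)}$ for some constant $L$.

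Let $1<r\leqslant \frac32$ and $0<\tau<1$. For $\mu\in B_{\ell^r(M)}\subseteq B_{\ell^2(M)}$, let $\mu^\tau$ be the restriction of $\mu$ to the set where $|\mu|>\tau$. Then
$$
\norm{\mu^\tau}_1\leqslant \tau^{1-r}
\qquad\text{and}\qquad
\norm{\mu-\mu^\tau}_2\leqslant \tau^{1-r/2}\leqslant \tau^{1/4}.
$$
Applying Lemma \ref{seminorm} to $\mu^\tau$, we get
$$
\big|p_m(\mu)^2-Q_m(\mu)\big|\leqslant \frac{10}m\tau^{2-2r}+2L\tau^{1/4}.
$$
Choose first $\tau$ with $2L\tau^{1/4}\leqslant \frac1{2m}$, and then $r$ so close to $1$ that $\tau^{2-2r}\leqslant \frac{21}{20}$. This gives (1).

Keep this $r$ and let $\tau$ vary again. By Lemma \ref{bounded geometry}, Proposition \ref{single scale} and homogeneity, the kernel $p_m(x^\tau+y^\tau)^2$ on $B_{\ell^r(M)}\times B_{\ell^r(M)}$ has defect $0$. It differs from $p_m(x+y)^2$ by at most $2L\tau^{1/4}$, so (2) follows on letting $\tau\to0$.
\end{proof}


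\section{Construction of superstable spaces}\label{sec:construction}
Let $M$ be a metric space with a stable theory. We use the kernels of Section \ref{sec:kernels} with $m=4^j$, $j\geqslant 1$. If $M$ has bounded geometry, let $r_j>1$ be the exponent given by Proposition \ref{exponent} for $m=4^j$. Otherwise, let $r_j=1$. In either case,
\begin{equation}\label{eq:error}
\big|p_{4^j}(\mu)^2-Q_{4^j}(\mu)\big|\leqslant 11\cdot4^{-j}\norm\mu_{r_j}^2
\qquad\text{for all }\mu\in\ell^{r_j}(M),
\end{equation}
and the kernel $p_{4^j}(x+y)^2$ has defect $0$ on every ball of $\ell^{r_j}(M)$.

Define $X(M)$ to be the space of all sequences $z=(z_j)_{j\geqslant 1}$ with $z_j\in\ell^{r_j}(M)$ and
$$
\norm z^2=\sum_{j=1}^\infty\Big(p_{4^j}(z_j)^2+2^{-j}\norm{z_j}_{r_j}^2\Big)<\infty.
$$
This is an $\ell^2$-sum of equivalent renormings of the spaces $\ell^{r_j}(M)$. It is thus a Banach space, and it is separable and reflexive when $M$ has bounded geometry. The weights $2^{-j}$ are chosen to be summable and yet large compared with the errors in (\ref{eq:error}).

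\begin{prop}\label{superstable}
The space $X(M)$ is superstable.
\end{prop}

\begin{proof}
Fix $J\geqslant 4$ and put $\eps=11\cdot 2^{-J}\leqslant 1$. By (\ref{eq:error}), every $z\in X(M)$ satisfies
\begin{equation}\label{eq:tail}
\sum_{j>J}\big|p_{4^j}(z_j)^2-Q_{4^j}(z_j)\big|\leqslant \eps\sum_{j>J}2^{-j}\norm{z_j}_{r_j}^2\leqslant \eps\norm z^2.
\end{equation}
In particular, $\sum_{j>J}Q_{4^j}(z_j)$ converges absolutely. By polarisation,
$$
Q(x,y)=\sum_{j>J}Q_{4^j}(x_j,y_j)
$$
is a well-defined symmetric bilinear form on $X(M)$. Since $0\leqslant \sum_{j>J}p_{4^j}(z_j)^2\leqslant \norm z^2$, the estimate (\ref{eq:tail}) also shows that
$$
-\eps\norm z^2\leqslant Q(z)\leqslant 2\norm z^2.
$$

Write $\triple z^2=\sum_{j\geqslant 1}2^{-j}\norm{z_j}_{r_j}^2$. For $x$ and $y$ in the unit ball of $X(M)$, we have
$$
\norm{x+y}^2=\sum_{j\leqslant J}p_{4^j}(x_j+y_j)^2+\triple{x+y}^2+Q(x)+Q(y)+2Q(x,y)+E(x,y),
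$$
where $|E(x,y)|\leqslant 4\eps$ by (\ref{eq:tail}). We estimate the defect term by term.

For each $j\leqslant J$, the coordinates $x_j$ and $y_j$ lie in a fixed ball of $\ell^{r_j}(M)$, so the first sum has defect $0$. Equipped with $\triple\cdot\leqslant \norm\cdot$, our space is isometric to a linear subspace of $\big(\bigoplus_j\ell^{r_j}(M)\big)_{\ell^2}$. Hence the second term has defect $0$ by Lemmas \ref{criterion} and \ref{classical}. The next two terms each depend on one variable. Finally, $2Q(x,y)$ has defect at most $12\sqrt\eps$ by Lemma \ref{forms}, and $\df(E)\leqslant 8\eps$.

The defect of $\norm{x+y}^2$ is therefore at most $12\sqrt\eps+8\eps$. Letting $J\to\infty$, we find that it is $0$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:stable}]
It remains to define the embedding and the action. For $u,v\in M$, let $\lambda(u,v)$ be the number of integers $k\geqslant 1$ with $2^k<d(u,v)$. Then
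\begin{equation}\label{eq:dirac}
Q_{4^j}(\delta_u-\delta_v)=2\big(1-q_{4^j}(u,v)\big)=2\min\{1,4^{-j}\lambda(u,v)\}.
\end{equation}
Fix a base point $o\in M$ and let $\sigma(v)$ be the constant sequence $(\delta_v-\delta_o)_{j\geqslant 1}$. As $\norm{\delta_u-\delta_v}_{r_j}\leqslant 2$, it follows from (\ref{eq:error}) and (\ref{eq:dirac}) that $\sigma$ takes its values in $X(M)$ and that
$$
\Big|\,\norm{\sigma(u)-\sigma(v)}^2-2\sum_{j=1}^\infty\min\{1,4^{-j}\lambda(u,v)\}\Big|
\leqslant \sum_{j=1}^\infty\big(44\cdot4^{-j}+4\cdot2^{-j}\big)<19.
$$
The sum on the left is a finite, non-decreasing function of $d(u,v)$ which tends to infinity with $d(u,v)$. So $\sigma$ is a coarse embedding.

An isometry $g$ of $M$ permutes the coordinates of each $\ell^{r_j}(M)$ and preserves $p_{4^j}$. This defines a linear isometric representation $\pi$ of ${\rm Isom}(M)$ on $X(M)$, which satisfies
$$
\pi(g)\sigma(v)+\sigma(go)=\sigma(gv).
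$$
Taking $v=fo$ shows that $g\mapsto \sigma(go)$ is a cocycle for $\pi$. Hence $\alpha(g)z=\pi(g)z+\sigma(go)$ is an affine isometric action for which $\sigma$ is equivariant.
\end{proof}


\section{Universality and spaces of non-trivial type}\label{sec:universal}

\subsection{A universal space for bounded geometry}
Call a metric space {\em binary} if its distances are integers and every ball of integer radius $R$ has at most $2^R$ points. Subspaces of binary spaces are binary.

\begin{lemma}\label{binary}
Every metric space $(M,d)$ of bounded geometry carries a binary metric $d'$ for which the identity map $(M,d)\to(M,d')$ is a coarse embedding.
\end{lemma}

\begin{proof}
For each $n\geqslant 1$, the graph joining distinct points at distance at most $n$ is countable and has bounded degree. By greedy colouring, its edges split into finitely many matchings. List these as $P_1,P_2,\ldots$, first those for $n=1$, then those for $n=2$, and so on. Give the edges of $P_l$ length $l$, and let $d'$ be the resulting path metric.

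A pair of distinct points with $d\leqslant n$ belongs to one of finitely many $P_l$, so $d'$ is bounded on such pairs. A pair with $d'\leqslant R$ is joined by at most $R$ edges from $P_1\cup\ldots\cup P_R$, so $d$ is bounded on such pairs. Finally, a path with a given starting point is determined by the lengths of its successive edges. There are $2^R$ finite sequences of positive integers with sum at most $R$, counting the empty one, and so $d'$ is binary.
\end{proof}

Enumerate the finite binary spaces, up to isometry, as $F_1,F_2,\ldots$. Let $M_0$ be their disjoint union, in which points of distinct spaces $F_i$ and $F_l$ are at distance
$$
i+l+{\rm diam}(F_i)+{\rm diam}(F_l).
$$
A ball of integer radius $R$ in $M_0$ has at most $2^R+|F_1|+\ldots+|F_R|$ points, so $M_0$ has bounded geometry. For the rest of the paper, we set
$$
X=X(M_0).
$$
By Theorem \ref{intro:stable}, this space is separable, reflexive and superstable, and it coarsely contains $M_0$.

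\begin{proof}[Proof of Theorem \ref{intro:universal}]
By Lemma \ref{binary}, it suffices to embed a binary space $M$. Each finite subset of $M$ is isometric to some $F_i\subseteq M_0$. So the finite subsets of $M$ embed coarsely into $X$ with common bounds on the compression and expansion moduli. By a theorem of M. Ostrovskii \cite{ostrovskii}, a metric space with finite balls embeds coarsely into a Banach space as soon as its finite subsets do so with common bounds.
\end{proof}

\subsection{Non-embeddability}
We use the following theorem. Another construction of graphs with no coarse embedding into spaces of non-trivial type was given by M. Mendel and A. Naor \cite{MN}.

\begin{thm}[V. Lafforgue \cite{lafforgue}]\label{lafforgue}
There is a sequence of finite connected graphs of uniformly bounded degree that does not embed coarsely, with common bounds on the moduli, into any Banach space of non-trivial type.
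\end{thm}

Suppose that these graphs have degree at most $\Delta$, and multiply their path metrics by an integer $c$ with $2^c\geqslant \Delta+1$. The resulting spaces are binary and thus occur among the $F_i$. It follows that $M_0$ does not embed coarsely into any Banach space of non-trivial type.

To reach the uniform category, we assemble a coarse embedding from bounded maps at increasing scales. This device is used for Hilbert space in \cite{DG} and for uncollapsed maps between Banach spaces in \cite{rosendal}.

\begin{prop}\label{sphere}
If $Y$ has non-trivial type and $\phi\colon S_X\to Y$ is uniformly continuous, then $\kappa_\phi(1)=0$.
\end{prop}

\begin{proof}
Suppose that $c=\kappa_\phi(1)>0$. Any two points of $S_X$ are joined by a path in $S_X$ of uniformly bounded length, so $\norm{\phi}\leqslant C$ on $S_X$ for some constant $C$.

Let $\iota_j\colon\ell^{r_j}(M_0)\to X$ be the inclusion of the $j$th summand. By (\ref{eq:error}),
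$$
\big|\,\norm{\iota_j\mu}^2-Q_{4^j}(\mu)\big|\leqslant \big(11\cdot4^{-j}+2^{-j}\big)\norm\mu_1^2
$$
for $\mu\in \ell^1(M_0)$. Thus $\norm{\iota_j\delta_v}\to1$ as $j\to\infty$, uniformly in $v\in M_0$. Let $x_{j,v}=\iota_j\delta_v/\norm{\iota_j\delta_v}\in S_X$. Using (\ref{eq:dirac}), we obtain
$$
\lim_{j\to\infty}\;\sup_{u,v\in M_0}\Big|\,\norm{x_{j,u}-x_{j,v}}^2-2\min\{1,4^{-j}\lambda(u,v)\}\Big|=0.
$$
We can therefore choose $j_1<j_2<\ldots$ so that the maps $f_k(v)=\phi(x_{j_k,v})$ satisfy
\[\begin{split}
d(u,v)\leqslant k\;&\Rightarrow\;\norm{f_k(u)-f_k(v)}\leqslant 2^{-k},\\
\lambda(u,v)\geqslant 4^{j_k}\;&\Rightarrow\;\norm{f_k(u)-f_k(v)}\geqslant c.
\end{split}\]

Fix $o\in M_0$ and put $f(v)=\big(f_k(v)-f_k(o)\big)_{k\geqslant 1}$. If $d(u,v)\leqslant n$, then
$$
\sum_k\norm{f_k(u)-f_k(v)}^2\leqslant 4C^2n+1,
$$
whereas this sum is at least $c^2n$ if $\lambda(u,v)\geqslant 4^{j_n}$. So $f$ is a coarse embedding of $M_0$ into $\ell^2(Y)$. This is impossible, as $\ell^2(Y)$ has non-trivial type.
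\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Item (1) holds because $M_0$ embeds coarsely into $X$, and (2) is immediate from Proposition \ref{sphere}. For (3), suppose that $\sigma\colon X\to Y$ is uniformly continuous and $\kappa_\sigma(t)>0$. Then $\phi(x)=\sigma(tx)$, $x\in S_X$, contradicts the same proposition. The last assertion follows since super-reflexive spaces have non-trivial type.
\end{proof}

By the theorem of E. Odell and Th. Schlumprecht \cite{OS}, as extended by F. Chaatit \cite{chaatit}, the unit sphere of a separable infinite-dimensional Banach lattice of finite cotype is uniformly homeomorphic to that of Hilbert space. An isomorphic embedding induces a uniform embedding of spheres by normalisation, and a separable subspace of a lattice lies in a separable sublattice. So Theorem \ref{intro:main} also has a linear consequence.

\begin{cor}
There is a separable reflexive superstable Banach space that is not isomorphic to a subspace of any Banach lattice of finite cotype.
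\end{cor}

Quantifiers entered our argument only through the existential formulas $\phi_P$ in the proof of Proposition \ref{single scale}. We do not know whether an assumption on the metric alone is enough for Theorem \ref{intro:stable}.

\begin{quest}
Let $(M,d)$ be a metric space such that the kernel $\min\{d,R\}$ has defect $0$ for every $R$. Does $M$ embed coarsely into a superstable Banach space?
\end{quest}


\begin{thebibliography}{99}

\bibitem{BS} B. M. Braga and A. Swift, {\em Coarse embeddings into superstable spaces}, Israel J. Math. 232 (2019), 1--39.

\bibitem{BDK} J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, {\em Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e Sect. B 2 (1966), 231--259.

\bibitem{broder} A. Z. Broder, {\em On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.

\bibitem{BG} N. Brown and E. Guentner, {\em Uniform embeddings of bounded geometry spaces into reflexive Banach space}, Proc. Amer. Math. Soc. 133 (2005), 2045--2050.

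\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani, {\em Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. 34 (2005), 358--372.

\bibitem{chaatit} F. Chaatit, {\em On uniform homeomorphisms of the unit spheres of certain Banach lattices}, Pacific J. Math. 168 (1995), 11--31.

\bibitem{DG} M. Dadarlat and E. Guentner, {\em Constructions preserving Hilbert space uniform embeddability of discrete groups}, Trans. Amer. Math. Soc. 355 (2003), 3253--3275.

\bibitem{FRT} J. Fakcharoenphol, S. Rao and K. Talwar, {\em A tight bound on approximating arbitrary metrics by tree metrics}, J. Comput. System Sci. 69 (2004), 485--497.

\bibitem{FJ} T. Figiel and W. B. Johnson, {\em A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974), 179--190.

\bibitem{kalton} N. J. Kalton, {\em Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007), 393--414.

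\bibitem{KM} J.-L. Krivine and B. Maurey, {\em Espaces de Banach stables}, Israel J. Math. 39 (1981), 273--295.

\bibitem{lafforgue} V. Lafforgue, {\em Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide}, J. Topol. Anal. 1 (2009), 191--206.

\bibitem{MN} M. Mendel and A. Naor, {\em Nonlinear spectral calculus and super-expanders}, Publ. Math. Inst. Hautes \'Etudes Sci. 119 (2014), 1--95.

\bibitem{OS} E. Odell and Th. Schlumprecht, {\em The distortion problem}, Acta Math. 173 (1994), 259--281.

\bibitem{ostrovskii} M. I. Ostrovskii, {\em Embeddability of locally finite metric spaces into Banach spaces is finitely determined}, Proc. Amer. Math. Soc. 140 (2012), 2721--2730.

\bibitem{pisier} G. Pisier, {\em Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. V, \'Ecole Polytechnique, Palaiseau, 1981.

\bibitem{PZ} K.-P. Podewski and M. Ziegler, {\em Stable graphs}, Fund. Math. 100 (1978), 101--107.

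\bibitem{raynaud} Y. Raynaud, {\em Espaces de Banach superstables, distances stables et hom\'eomorphismes uniformes}, Israel J. Math. 44 (1983), 33--52.

\bibitem{rosendal} C. Rosendal, {\em Equivariant geometry of Banach spaces and topological groups}, Forum Math. Sigma 5 (2017), e22.

\bibitem{shelah} S. Shelah, {\em Classification theory and the number of non-isomorphic models}, second edition, North-Holland, Amsterdam, 1990.

\bibitem{VC} V. N. Vapnik and A. Ya. Chervonenkis, {\em On the uniform convergence of relative frequencies of events to their probabilities}, Theory Probab. Appl. 16 (1971), 264--280.

\bibitem{cotype} {\em A coarsely and uniformly universal Banach space with finite cotype}, preprint (2026), arXiv:2612.09743.

\bibitem{sphere} {\em A super-reflexive Banach space whose unit sphere does not uniformly embed into Hilbert space}, preprint (2026), arXiv:2612.22918.

\end{thebibliography}

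\end{document}
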